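\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Shom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
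\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weight-shifting via the Gauss--Manin connection]{Weight-shifting operators on mod $p$ Hilbert modular forms via the Gauss--Manin connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Diamond's main results on partial $\Theta$-operators for Hilbert modular forms in characteristic $p$: their existence with optimal weight shift, the criterion for divisibility by a partial Hasse invariant, and the identification of their kernels with images of partial Frobenius operators. There is no restriction on $p$, its ramification or the weight. The arguments are local on the Pappas--Rapoport model and need neither Igusa covers nor $q$-expansions.
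\end{abstract}

\maketitle

\section{Introduction}

Two properties of the operator $\Theta=q\,d/dq$ on modular forms mod $p$ account for most of its applications. If $f$ has weight $k$ and is not divisible by the Hasse invariant, then $\Theta f$ is divisible by it exactly when $p\mid k$. Moreover the forms killed by $\Theta$ come from Frobenius. Katz~\cite{katz2} established both by building $\Theta$ from the Gauss--Manin connection.

For a totally real field $F$, partial $\Theta$-operators in characteristic $p$ were constructed on an Igusa cover by Andreatta and Goren~\cite{AG}. Diamond and Sasaki~\cite{DS} refined the theory for $p$ unramified in $F$. In the ramified case, Deo, Dimitrov and Wiese~\cite{DDW} carried the construction over to the smooth model of Pappas and Rapoport~\cite{PR}, using the partial Hasse invariants of Reduzzi and Xiao~\cite{RX}. Diamond~\cite{D} obtained operators with a smaller weight shift and proved the analogues of both of Katz's results. For the first he estimates poles along each component of the non-ordinary locus. For the second he constructs partial Frobenius maps using Dieudonn\'e crystals, extends all the constructions to toroidal and minimal compactifications, and compares $q$-expansions.

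Our purpose is to prove Diamond's two theorems more simply. We use throughout the vector fields along which the Gauss--Manin connection preserves all but one step of the Pappas--Rapoport filtration. The simplifications are these:
\begin{itemize}
\item $\Theta_\tau$ is defined by a formula with no poles, from which the divisibility criterion can be read off.
\item The partial Frobenius is built from a subbundle of the Hodge bundle, and the identities it must satisfy are checked at ordinary points.
\item The kernel is computed in the function field, using Katz's formula for the $p$-curvature. This replaces \S\S7--8 of \cite{D}.
\end{itemize}

Several ideas are borrowed from work at unramified primes. The use of Verschiebung to return from de Rham cohomology to the Hodge bundle goes back in essence to \cite{katz2}, and was developed in higher dimension in \cite{dSG,EM} among others. Ortiz~\cite{O} proves a divisibility criterion for Shimura varieties of Hodge type at hyperspecial level. For $p$ unramified in $F$, our vector fields span the tautological foliations of Goren and de Shalit~\cite{GdS}. They determine which of these are $p$-closed by means of $q$-expansions (an observation they also credit to Ekedahl, Shepherd-Barron and Taylor), and they relate them to inseparable maps of Hilbert modular varieties. The operators and theorems below are Diamond's; only the route to them is new.

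\bigskip

We turn to the contents of the paper. In \S\ref{prelim} we fix notation and list the general results that we quote. In \S\ref{bundles} we define the spaces $M_{\bk,\bl}(U;\FF)$ of Hilbert modular forms and the partial Hasse invariants $H_\theta$, of weight $(\bh_\theta,\mathbf 0)$. The weights are indexed by pairs $\theta=(\tau,j)$, where $\tau$ is an embedding of the residue field of a prime $\gp\mid p$ and $1\le j\le e_\gp$. In \S\ref{Theta} we construct, for $\theta=(\tau,e_\gp)$, the Hecke-equivariant operator
$$\Theta_\tau:M_{\bk,\bl}(U;\FF)\longrightarrow M_{\bk+\bh_\theta+2\be_\theta,\,\bl-\be_\theta}(U;\FF),$$
check that it is the one in \cite{D}, and prove the following (\cite[Thm.~5.2.1]{D}).

\begin{ithm}\label{ithm:theta}
Let $f\in M_{\bk,\bl}(U;\FF)$ and $\theta=(\tau,e_\gp)$. Then $H_\theta$ divides $\Theta_\tau(f)$ if and only if $H_\theta$ divides $f$ or $p$ divides $k_\theta$.
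\end{ithm}

In \S\ref{Frob} we construct the partial Frobenius operator $V_\gp$. It takes weight $(\bk,\bl)$ to $(\bk'',\bl'')$, where $\bk''=\bk+\sum_{\xi\in\Sigma_\gp}k_\xi\bh_\xi$ and similarly for $\bl''$. In \S\ref{kernel} we prove the following (\cite[Thm.~9.1.1]{D}).

\begin{ithm}\label{ithm:ker}
For all $\bk,\bl\in\ZZ^\Sigma$ and $\theta=(\tau,e_\gp)\in\Sigma_\gp$, there is an exact sequence
$$0\to M_{\bk,\bl}(U;\FF)\xrightarrow{V_\gp}M_{\bk'',\bl''}(U;\FF)\xrightarrow{\Theta_\tau}M_{\bk''+\bh_\theta+2\be_\theta,\,\bl''-\be_\theta}(U;\FF).$$
\end{ithm}

We obtain both statements for local sections. No result of \cite{D} is used in the proofs. We do not repeat the applications made there to the algebra of forms of all weights and to minimal weights.

\section{Preliminaries}\label{prelim}

\subsection{Embeddings and weights}
Fix a prime $p$ and a totally real field $F$ of degree $d>1$, with integers $\CO_F$ and different $\gd$. For $\gp\mid p$, let $e_\gp$ and $f_\gp$ be the ramification and residue degrees, and choose a uniformizer $\varpi_\gp$. We write $e$ for $e_\gp$ when $\gp$ is understood. Let $\FF$ be a finite field into which every $\CO_F/\gp$ embeds, and let $\phi$ be its $p$-power automorphism. The set $\Sigma_{\gp,0}$ of embeddings $\CO_F/\gp\to\FF$ is permuted cyclically by $\phi$. Put
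$$\Sigma_\gp=\Sigma_{\gp,0}\times\{1,\dots,e_\gp\},\qquad \Sigma=\coprod_{\gp\mid p}\Sigma_\gp,$$
so that $|\Sigma|=d$. For $\theta=(\tau,j)$ define
$$(\theta^-,n_\theta)=\begin{cases}((\tau,j-1),\,1)&\text{if }j>1,\\ ((\phi^{-1}\tau,e),\,p)&\text{if }j=1,\end{cases}
\qquad \bh_\theta=n_\theta\be_{\theta^-}-\be_\theta,$$
where the $\be_\theta$ form the standard basis of $\ZZ^\Sigma$. (Our $\theta^-$ is $\sigma^{-1}\theta$ in \cite{D}.)

We have $\CO_F\otimes\FF=\prod_\tau\FF[u]/(u^e)$, with $u$ the image of $\varpi_\gp$. A module $M$ over this ring decomposes accordingly as $\bigoplus_\tau M_\tau$. A superscript $(p)$ denotes pull-back by absolute Frobenius. Thus $(M^{(p)})_\tau=(M_{\phi^{-1}\tau})^{(p)}$, and $\CL^{(p)}=\CL^p$ for a line bundle $\CL$.

\subsection{Pappas--Rapoport models}
Let $U=\mathrm{GL}_2(\CO_{F,p})U^p$ be a sufficiently small open subgroup of $\mathrm{GL}_2(\widehat\CO_F)$. Let $S$ be the fine moduli scheme over $\FF$ of tuples $(A,\iota,\lambda,\eta,\CF)$ consisting of:
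\begin{itemize}
\item an abelian scheme $A$ of relative dimension $d$ with an action $\iota$ of $\CO_F$;
\item an $\CO_F$-linear quasi-polarization $\lambda$ which gives an isomorphism $\gc\gd\otimes_{\CO_F}A\cong A^\vee$, where $\gc$ is a locally constant fractional ideal prime to $p$;
\item a level $U^p$ structure $\eta$ on the prime-to-$p$ Tate module;
\item for each $\tau$, a flag of subbundles $0=\CF_{\tau,0}\subset\dots\subset\CF_{\tau,e}=\omega_\tau$, with $\CF_{\tau,j}$ of rank $j$ and $u\CF_{\tau,j}\subset\CF_{\tau,j-1}$.
\end{itemize}
Here $\omega$ is the bundle of invariant differentials on $A$. The scheme $S$ is a disjoint union of smooth quasi-projective varieties of dimension $d$ (\cite{PR}, \cite[Prop.~6]{S}). The group $\Gamma=\CO_{F,(p),+}^\times$ acts on $S$ by scaling $\lambda$, and the quotient is the mod $p$ Hilbert modular variety $\overline Y_U$.

\subsection{Abelian schemes in characteristic $p$}\label{sec:facts}
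From now on $A$ is the universal abelian scheme over $S$. Let $\CH=\CH^1_\dR(A/S)\supset\omega$, let $\nabla$ be the Gauss--Manin connection, and let $\CT$ be the tangent bundle of $S$. For a vector field $D$, write $\kappa(D):\omega\to\CH/\omega$ for the linear map induced by $\nabla_D$. We use the following standard facts.

\begin{enumerate}
\item[(A)] The sheaf $\CH$ is locally free of rank two over $\CO_F\otimes\CO_S$ \cite[Lemme~1.3]{rap}. The maps $\Frob^*:\CH^{(p)}\to\CH$ and $\Ver^*:\CH\to\CH^{(p)}$ satisfy $\ker\Frob^*=\im\Ver^*=\omega^{(p)}$ and $\im\Frob^*=\ker\Ver^*$. Over an algebraically closed field, an isogeny of degree $p^r$ has kernel of dimension at most $r$ on $H^1_\dR$. (See \cite[\S5]{oda}.)
\item[(B)] The connection $\nabla$ is compatible with homomorphisms and with base change. In particular it commutes with $u$, $\Frob^*$ and $\Ver^*$, and on $\CH^{(p)}$ it kills the sections $x^{(p)}$.
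\item[(C)] Let $v$ be a tangent vector at a closed point $x$ with residue field $k$, and let $A_v$ be the corresponding deformation over $k[\epsilon]$. The identification $H^1_\dR(A_v)\cong\CH(x)\otimes_kk[\epsilon]$ given by $\nabla$ depends only on this deformation. The deformation is trivial if and only if its Hodge submodule corresponds to $\omega(x)\otimes_kk[\epsilon]$. (See \cite[Ch.~V]{mes} and \cite{BBM}.)
\item[(D)] The functor $C\mapsto(\omega_C,\Ver^*)$ is an anti-equivalence from finite locally free commutative $S$-group schemes killed by Frobenius to vector bundles $\mathcal W$ with a linear map $\mathcal W\to\mathcal W^{(p)}$. Order $p^r$ corresponds to rank $r$, and closed immersions to surjections \cite[VII$_{\mathrm A}$, \S7]{SGA}.
\item[(E)] As for any abelian scheme over a smooth base, the $p$-curvature is given by Katz's formula \cite[Thm.~3.2]{katz1}:
$$(\nabla_D)^p-\nabla_{D^p}=\pm\,\Frob^*\circ\kappa(D)^{(p)}\circ\Ver^*.$$
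Here $\Ver^*$ is viewed as a map $\CH\to\omega^{(p)}$ and $\Frob^*$ as a map $(\CH/\omega)^{(p)}\to\CH$. The sign will not matter.
\end{enumerate}

\section{Automorphic bundles}\label{bundles}

\subsection{Automorphic line bundles}
Let $\theta=(\tau,j)$. Since $u^{e-1}$ kills $\CF_{\tau,j-1}$, this is a subbundle of $u\CH_\tau$ by (A). Its preimage $u^{-1}\CF_{\tau,j-1}$ in $\CH_\tau$ is therefore a subbundle of rank $j+1$. Define
$$\CL_\theta=\CF_{\tau,j}/\CF_{\tau,j-1}\ \subset\ \CP_\theta=u^{-1}\CF_{\tau,j-1}/\CF_{\tau,j-1},$$
of ranks one and two, and put $\CM_\theta=\CP_\theta/\CL_\theta$ and $\CN_\theta=\wedge^2\CP_\theta=\CL_\theta\otimes\CM_\theta$. Set
$$\CA_{\bk,\bl}=\bigotimes_{\theta\in\Sigma}\CL_\theta^{k_\theta}\otimes\CN_\theta^{l_\theta},\qquad M_{\bk,\bl}(U;\FF)=H^0(S,\CA_{\bk,\bl})^\Gamma.$$
Whenever $\CA_{\bk,\bl}$ descends to $\overline Y_U$, this is its space of sections there, as in \cite{D}. The graded algebra $\CA=\bigoplus_{\bk,\bl}\CA_{\bk,\bl}$ is locally a Laurent polynomial ring over $\CO_S$ in bases of the $\CL_\theta$ and $\CN_\theta$.

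The Hecke action of $\mathrm{GL}_2(\mathbb A_{F,\mathbf f}^{(p)})$, as $U$ varies, is given by prime-to-$p$ quasi-isogenies. These induce isomorphisms on $\CH$ respecting $\iota$, $\CF$, $\nabla$, $\Frob^*$ and $\Ver^*$. Any construction made canonically from these data is therefore equivariant both for the Hecke action and for $\Gamma$.

\subsection{The Kodaira--Spencer filtration}\label{sec:KS}
We say that a vector field $D$ \emph{preserves} a subbundle $\CE\subset\CH$ if $\nabla_D\CE\subset\CE$. Call $I\subset\Sigma$ \emph{initial} if it contains $(\tau,j-1)$ whenever it contains $(\tau,j)$ with $j>1$. The vector fields preserving $\CF_\theta$ for all $\theta\in I$ form the kernel $\CT(I)$ of an $\CO_S$-linear map
\begin{equation}\label{eqn:KS}
\CT\longrightarrow\bigoplus_{\theta\in I}\Shom(\CF_\theta,\CH/\CF_\theta).
\end{equation}
The next lemma is the dual form of the filtration of \cite[\S2.8]{RX}. As in \cite[\S3.3]{D}, we deduce it from smoothness by counting dimensions.

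\begin{lemma}\label{lem:KS}
If $I$ is initial, then \eqref{eqn:KS} has constant rank $|I|$. If moreover $\theta\notin I$ and $I\cup\{\theta\}$ is initial, then $\nabla$ induces an isomorphism
$$\CT(I)/\CT(I\cup\{\theta\})\cong\Shom(\CL_\theta,\CM_\theta).$$
\end{lemma}
\begin{proof}
Let $T_x(I)$ be the kernel of \eqref{eqn:KS} on the fibre at a closed point $x$, and write $\theta=(\tau,j)$. If $v\in T_x(I)$ and $y$ is a section of $\CF_{\tau,j}$, then $u\nabla_vy=\nabla_v(uy)\in\CF_{\tau,j-1}(x)$. Hence $T_x(I)/T_x(I\cup\{\theta\})$ embeds in the line $\Hom(\CL_\theta(x),\CM_\theta(x))$.

If $v\in T_x(\Sigma)$, then $A_v$ and its flags are constant by (C). So are $\iota$, $\lambda$ and $\eta$, since they have at most one lift. Thus $T_x(\Sigma)=0$. A maximal chain of initial subsets has $d$ steps and $\dim T_x(\emptyset)=d$, so all the embeddings above are bijective. As $S$ is reduced, the lemma follows.
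\end{proof}

For $\theta=(\tau,e)$ we obtain a line bundle $\CT_\tau:=\CT(\Sigma-\{\theta\})$, and $\kappa$ identifies it with $\Shom(\CL_\theta,\CM_\theta)=\CA_{-2\be_\theta,\be_\theta}$. For a local basis $D$ of $\CT_\tau$, the map $\kappa(D)$ is nowhere zero on $\omega_\tau$ and vanishes on the other $\omega_{\tau'}$. So the $\CT_\tau$ are independent in every fibre, and comparing ranks gives
\begin{equation}\label{eqn:sum}
\CT\bigl(\Sigma-\{(\tau,e):\tau\in\Sigma_{\gp,0}\}\bigr)=\bigoplus_{\tau\in\Sigma_{\gp,0}}\CT_\tau.
\end{equation}

\subsection{Partial Hasse invariants}\label{sec:Hasse}
Following \cite{RX}, we define for $\theta=(\tau,j)$ a surjection
$$\pi_\theta:\CP_\theta\longrightarrow\CL_{\theta^-}^{n_\theta}.$$
If $j>1$, it is induced by $u$. If $j=1$, then $\CP_\theta=u^{e-1}\CH_\tau\cong\CH_\tau/u\CH_\tau$, and $\pi_\theta$ sends $u^{e-1}x$ to the class of $\Ver^*x$ in $\CL_{\phi^{-1}\tau,e}^{(p)}$. The \emph{partial Hasse invariant} $H_\theta\in M_{\bh_\theta,\mathbf 0}(U;\FF)$ is the restriction of $\pi_\theta$ to $\CL_\theta$. Let $S^\ord$ be the open set where none of the $H_\theta$ vanishes.

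Suppose that $D$ preserves $\CF_{\tau,i}$ for all $i<j$. By (B), $\nabla_D$ then acts on the source and target of $\pi_\theta$, and commutes with $\pi_\theta$. (If $j=1$, the action on the target is the one that kills $p$-th powers.)

\begin{lemma}\label{lem:unit}
Suppose further that $D$ induces an isomorphism $\CL_\theta\to\CM_\theta$, and let $y$ be a local basis of $\CL_\theta$. Then $\pi_\theta(\nabla_Dy)$ and $H_\theta$ have no common zero. Consequently $S^\ord$ is dense in $S$.
\end{lemma}
\begin{proof}
The sections $y$ and $\nabla_Dy$ form a basis of $\CP_\theta$, so the surjection $\pi_\theta$ cannot kill both at any point. Such a $D$ exists locally by Lemma~\ref{lem:KS}. If $\pi_\theta(y)$ vanished on a non-empty open set, then so would $\nabla_D\pi_\theta(y)=\pi_\theta(\nabla_Dy)$, which is impossible.
\end{proof}

Over $S^\ord$ the maps $u:\CL_{\tau,j}\to\CL_{\tau,j-1}$ for $j>1$ are isomorphisms. So there $\omega$ is invertible over $\CO_F\otimes\CO_S$, which forces $\CF_{\tau,j}=u^{e-j}\omega_\tau$. The product $\prod_jH_{\tau,j}$ is the reduction mod $u$ of $\Ver^*:\omega_\tau\to(\omega^{(p)})_\tau$. This map is therefore an isomorphism over $S^\ord$, that is, $A$ is ordinary there.

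\section{Partial Theta operators}\label{Theta}

\subsection{Construction of $\Theta_\tau$}\label{sec:theta}
Fix $\theta=(\tau,e)$, and let $D$ be a local basis of $\CT_\tau$. As $D$ preserves every step of the flags other than $\CF_\theta=\omega_\tau$, the operator $\nabla_D$ acts on $\CP_\xi$ and $\CN_\xi$ for all $\xi\in\Sigma$, and on $\CL_\xi$ for all $\xi\ne\theta$. On $\CO_S$ it is just $D$. The one remaining bundle $\CL_\theta$ is sent into $\CP_\theta$, where we can apply $\pi_\theta$. So we define
$$\Theta_D(s)=\begin{cases}H_\theta\nabla_Ds&\text{for $s$ in $\CO_S$, in any $\CN_\xi$, or in $\CL_\xi$ with $\xi\neq\theta$,}\\ \pi_\theta(\nabla_Ds)&\text{for $s$ in $\CL_\theta$.}\end{cases}$$
Since $\pi_\theta$ restricts to $H_\theta$ on $\CL_\theta$, we have $\Theta_D(as)=\Theta_D(a)s+a\Theta_D(s)$ for $a\in\CO_S$ in both cases. Hence $\Theta_D$ extends uniquely to a derivation of $\CA$, of degree $(\bh_\theta,\mathbf 0)$. It is $\CO_S$-linear in $D$, so
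$$\Theta_\tau:=\kappa(D)^{-1}\Theta_D$$
is independent of $D$. This is a globally defined derivation of $\CA$, of degree $(\bh_\theta+2\be_\theta,-\be_\theta)$. It commutes with $\Gamma$ and the Hecke action, and so gives the operator announced in the introduction.

Let $\CB\subset\CA$ be the sum of the $\CA_{\bk,\bl}$ with $p\mid k_\theta$. Then $\nabla_D$ extends to a derivation of $\CB$ killing the $p$-th powers of sections of $\CL_\theta$. On each $\CL_\xi^p$ and $\CN_\xi^p$ this is the action induced from $\CH^{(p)}$. Comparing on generators gives
\begin{equation}\label{eqn:B}
\Theta_D=H_\theta\nabla_D\quad\text{on }\CB.
\end{equation}
Note that $\CL_{\xi^-}^{n_\xi}\subset\CB$ for every $\xi$, because $\xi^-=\theta$ implies $n_\xi=p$.

\begin{proof}[Proof of Theorem~\ref{ithm:theta}]
By Lemma~\ref{lem:unit}, $H_\theta$ is not a zero divisor. So divisibility by it can be tested locally on $S$, the quotient being unique and hence $\Gamma$-invariant. Write $f=by^{k_\theta}$, where $y$ is a local basis of $\CL_\theta$ and $b$ is a section of $\CB$. Then
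$$\Theta_D(f)=H_\theta\,\nabla_D(b)\,y^{k_\theta}+k_\theta f\cdot y^{-1}\pi_\theta(\nabla_Dy).$$
By Lemma~\ref{lem:unit}, the factor $y^{-1}\pi_\theta(\nabla_Dy)$ is a unit modulo $H_\theta$. So $H_\theta$ divides $\Theta_\tau(f)$ if and only if it divides $k_\theta f$.
\end{proof}

\subsection{Comparison with the Igusa construction}\label{sec:compare}
We now check that $\Theta_\tau$ is the operator of \cite{D}; the proofs of the theorems do not otherwise depend on this subsection.

For each $\xi=(\tau',j)$ there is an exact sequence
$$0\longrightarrow\CM_{\xi^-}^{n_\xi}\longrightarrow\CP_\xi\xrightarrow{\ \pi_\xi\ }\CL_{\xi^-}^{n_\xi}\longrightarrow0.$$
If $j>1$, the first map is the inclusion and exactness is clear. If $j=1$, it is induced by $\Frob^*$ and is injective on fibres by (A), so we need only see that the composite vanishes. Over $S^\ord$ the bundle $\CM_{\xi^-}$ is the image of $u^{e-1}\CH_{\phi^{-1}\tau'}$, so this follows from $\Ver^*\Frob^*=0$. Taking determinants gives a nowhere vanishing form $G_\xi:\CN_\xi\cong\CN_{\xi^-}^{n_\xi}$ of weight $(\mathbf 0,\bh_\xi)$.

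\begin{proposition}\label{prop:unique}
The derivation $\Theta_\tau$ kills all $H_\xi$ and $G_\xi$. Over any open subset of $S$, it is determined by this property and its restriction to $\CO_S$.
\end{proposition}
\begin{proof}
The sequence above commutes with $\nabla_D$, so $\Theta_D(G_\xi)=0$. For a local basis $y_\xi$ of $\CL_\xi$, equation \eqref{eqn:B} gives
$$\Theta_D(H_\xi y_\xi)=H_\theta\nabla_D(\pi_\xi y_\xi)=H_\theta\,\pi_\xi(\nabla_Dy_\xi)=H_\xi\,\Theta_D(y_\xi),$$
whether or not $\xi=\theta$. Hence $\Theta_D(H_\xi)=0$.

Let $\partial$ be the difference of two derivations as in the statement, and put $c_\xi=\partial(y_\xi)/y_\xi$. As $\partial$ is $\CO_S$-linear and kills $H_\xi$, we get $c_\xi=n_\xi c_{\xi^-}$. Thus $c_{\tau',1}=0$, and all the $c_{\tau',j}$ vanish by induction on $j$. The same argument with $G_\xi$ shows that $\partial$ kills $\CN_\xi$.
\end{proof}

The definition in \cite[\S5.2]{D} is
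$$f\longmapsto h^{\bk}g^{\bl}H_\theta\,KS_\tau\bigl(d(h^{-\bk}g^{-\bl}f)\bigr).$$
Here the $g_\xi$ are global trivializations of the $\CN_\xi$, and the $h_\xi$ are generically non-zero sections of the $\CL_\xi$ on a generically \'etale cover, with $H_\xi=h^{\bh_\xi}$. The map $KS_\tau$ restricts a differential to $\CT_\tau\cong\CA_{-2\be_\theta,\be_\theta}$ (up to a convention of sign, which affects neither theorem). This formula defines a derivation which agrees with ours on $\CO_S$ and kills the $H_\xi$. It also kills $G_\xi$, since the global unit $G_\xi g^{-\bh_\xi}$ is locally constant. This last fact is the Koecher Principle (\cite[Prop.~4.9]{rap}, \cite[\S2.11]{RX}), which is also what makes the formula independent of the $g_\xi$. By Proposition~\ref{prop:unique}, the two operators coincide.

\section{Partial Frobenius operators}\label{Frob}

\subsection{Partial Frobenius endomorphisms}\label{sec:Phi}
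Fix $\gp\mid p$ and consider the subbundle
$$\CE=\bigoplus_{\tau\in\Sigma_{\gp,0}}\CF_{\tau,e-1}\ \oplus\bigoplus_{\tau\notin\Sigma_{\gp,0}}\omega_\tau$$
of $\omega$. The quotient $\omega/\CE$ has rank $f_\gp$ and is killed by $\gp$. Over $S^\ord$ we have $\CE=\gp\omega$, so $\Ver^*\CE\subset\CE^{(p)}$ there, and hence everywhere. By (D), $\omega/\CE=\omega_C$ for an $\CO_F$-stable subgroup $C\subset\ker\Frob$ of order $p^{f_\gp}$, killed by $\gp$. Put $A'=A/C$ and factor Frobenius as
$$A\xrightarrow{\ \alpha\ }A'\xrightarrow{\ \gamma\ }A^{(p)}.$$
Objects attached to $A'$ will carry a prime.

\begin{lemma}\label{lem:isog}
There is an exact sequence of vector bundles
$$0\longrightarrow\CE^{(p)}\longrightarrow\omega^{(p)}\xrightarrow{\ \gamma^*\ }\omega'\xrightarrow{\ \alpha^*\ }\CE\longrightarrow0.$$
In each fibre, the kernels of $\gamma^*$ on $\CH^{(p)}$ and of $\alpha^*$ on $\CH'$ are the same as their kernels in this sequence.
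\end{lemma}
\begin{proof}
The cokernel of $\alpha^*:\omega'\to\omega$ is $\omega_C$. So its image is $\CE$, and its kernel $\CK$ is a subbundle of rank $f_\gp$. Every $a\in\gp$ acts on $A$ as $\beta\alpha$ for some $\beta:A'\to A$, hence on $\omega'$ as $\beta^*\alpha^*$. Thus $\gp\CK=0$. Now $\gamma^*\omega^{(p)}\subset\CK$, because $\alpha^*\gamma^*=\Frob^*$. So $\gamma^*$ kills $\gp\omega^{(p)}$, and by density of $S^\ord$ it kills $\CE^{(p)}$.

By (A), the kernels of $\alpha^*$ and $\gamma^*$ on de Rham cohomology have dimensions at most $f_\gp$ and $d-f_\gp$ in each fibre. They are therefore the fibres of $\CK$ and $\CE^{(p)}$. In particular $\gamma^*:(\omega/\CE)^{(p)}\to\CK$ is injective on fibres, and hence an isomorphism.
\end{proof}

We make $A'$ into a point of $S$. It inherits $\iota'$ and $\eta'$ through $\alpha$. For $j\ge1$, define
$$\CF'_{\tau,j}=\begin{cases}(\alpha^*)^{-1}\CF_{\tau,j-1}&\text{if }\tau\in\Sigma_{\gp,0},\\ (\alpha^*)^{-1}\CF_{\tau,j}&\text{otherwise,}\end{cases}$$
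taking preimages in $\CH'_\tau$. By Lemma~\ref{lem:isog} these are flags in the $\omega'_\tau$ of the required type, with $\CF'_{\tau,1}\cong\CL_{\phi^{-1}\tau,e}^{(p)}$ for $\tau\in\Sigma_{\gp,0}$.

Choose a totally positive generator $\delta=\delta_\gp$ of $\gp\CO_{F,(p)}$. Define $\lambda'$ by $\alpha^\vee\lambda'\alpha=\delta\lambda$, and put $\gc'=\delta^{-1}\gp\gc$. We must show that the resulting quasi-isogeny $\gc'\gd\otimes_{\CO_F}A'\to(A')^\vee$ is an isomorphism. It suffices to do so at geometric generic points, since a homomorphism which kills the $n$-torsion generically kills it everywhere, by flatness. We check it there on divisible groups. At primes other than $\gp$ it is clear, as $\alpha$ is an isomorphism and the factors $\delta$ cancel. At $\gp$ we have $A[\gp^\infty]=X^0\times X^{\mathrm{et}}$, with $X^0$ multiplicative of height $e_\gp f_\gp$, and $C=X^0[\gp]$ by comparing orders. We may thus identify $A'[\gp^\infty]$ with $X^0\times X^{\mathrm{et}}$ so that $\alpha=(\delta,1)$. Duality exchanges the connected and \'etale factors, so $\alpha^\vee=(1,\delta)$. Hence $\lambda'$ is identified with $\lambda$, as required.

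The tuple $(A',\iota',\lambda',\eta',\CF')$ defines the \emph{partial Frobenius endomorphism}
$$\Phi_\gp:S\longrightarrow S.$$
It commutes with $\Gamma$ and the Hecke action, and a change of $\delta$ alters it by an element of $\Gamma$. It is the map of \cite[\S6.1]{D}: the auxiliary data are the same, and a finite flat subgroup of $A[\gp]\cap\ker\Frob$ of order $p^{f_\gp}$ is unique, being generically $X^0[\gp]$. We need only a weak form of \cite[Prop.~6.1.1]{D}.

\begin{proposition}\label{prop:Phi}
The map $\Phi_\gp$ is a homeomorphism. Let $X$ be a component of $S$ with function field $K$, and let $K'\subset K$ be the pull-back of the function field of $\Phi_\gp(X)$. Then $K^p\subset K'$.
\end{proposition}
\begin{proof}
Let $\Psi$ be a composite of the $\Phi_\gq$ for $\gq\mid p$, in any order, with each $\Phi_\gq$ occurring $e_\gq$ times. It replaces $A$ by its quotient by an infinitesimal subgroup of order $p^d$ killed by $\prod\gq^{e_\gq}=(p)$. At a generic point $A$ is ordinary, so this subgroup is $\ker\Frob$, and the flags on the quotient $A^{(p)}$ are unique. Therefore
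$$\Psi=\nu\circ\mathrm{Fr},\qquad\nu=p^{-1}\prod\delta_\gq^{e_\gq}\in\Gamma,$$
where $\mathrm{Fr}$ classifies $A^{(p)}$ with its induced structures. This holds at generic points, hence on all of the reduced separated scheme $S$.

The absolute Frobenius of $S$ is $\varepsilon\circ\mathrm{Fr}$, where $\varepsilon$ is the automorphism which twists the $\FF$-structure by $\phi$ and relabels the flags accordingly. So $\Psi$ is a homeomorphism, and the rational functions on $X$ that are pull-backs by $\Psi$ are exactly the $p$-th powers. Applying $\Phi_\gp$ last in $\Psi$ shows that it is surjective. Applying it first shows that it has a continuous left inverse and that $K^p\subset K'$.
\end{proof}

\subsection{Construction of $V_\gp$}\label{sec:V}
For $\xi=(\tau,j)$, the isogenies induce maps
\begin{equation}\label{eqn:P}
\begin{aligned}
\alpha^*&:\CP'_\xi\to\CP_\xi&&\text{if }\xi\notin\Sigma_\gp,\\
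\alpha^*&:\CP'_\xi\to\CP_{\xi^-}&&\text{if }\xi\in\Sigma_\gp,\ j>1,\\
\gamma^*&:\CP_{\xi^-}^{(p)}\to\CP'_\xi&&\text{if }\xi\in\Sigma_\gp,\ j=1.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:isog} and the definition of $\CF'$, they are injective on fibres and respect the line subbundles $\CL$. So they are isomorphisms. They identify $\Phi_\gp^*\CL_\xi=\CL'_\xi$ with $\CL_{\xi^-}^{n_\xi}$ if $\xi\in\Sigma_\gp$, and with $\CL_\xi$ otherwise; likewise for $\CN_\xi$. Since $n_\xi\be_{\xi^-}=\be_\xi+\bh_\xi$, we obtain
$$\Phi_\gp^*\CA_{\bk,\bl}\cong\CA_{\bk'',\bl''}.$$
As in \cite[\S6.2]{D}, the operator $V_\gp$ is pull-back by $\Phi_\gp$ followed by this isomorphism. It is multiplicative, and commutes with $\Gamma$ and the Hecke action.

\section{The kernel of $\Theta$}\label{kernel}

\subsection{Rational functions}
The link between the two constructions is the following.

\begin{lemma}\label{lem:dPhi}
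The kernel of $d\Phi_\gp:\CT\to\Phi_\gp^*\CT$ is $\bigoplus_{\tau\in\Sigma_{\gp,0}}\CT_\tau$.
\end{lemma}
\begin{proof}
For $I=\Sigma$, the map \eqref{eqn:KS} is the inclusion of a subbundle, so it stays injective after pull-back by $\Phi_\gp$. Thus $d\Phi_\gp(D)=0$ if and only if $D$ preserves every $\CF'_\xi$. The map $\alpha^*$ commutes with $\nabla$ and its image contains $\CE$. So $D$ preserves a subbundle of $\CE$ if and only if it preserves its preimage. The condition is therefore that $D$ preserve each $\CF_\xi$ contained in $\CE$, and we conclude by \eqref{eqn:sum}.
\end{proof}

Let $K'\subset K$ be as in Proposition~\ref{prop:Phi}, and let $D_\tau$ be a basis of $\CT_\tau$ at the generic point of $X$. The next result is the generic case of Theorem~\ref{ithm:ker} in weight zero.

\begin{proposition}\label{prop:field}
For each $\tau\in\Sigma_{\gp,0}$, the kernel of $D_\tau$ on $K$ is $K'$.
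\end{proposition}
\begin{proof}
By Lemma~\ref{lem:dPhi}, the $D_\tau$ for $\tau\in\Sigma_{\gp,0}$ form a basis for the derivations of $K$ over $K'$. Since $K^p\subset K'$, any element of $K-K'$ belongs to a $p$-basis of $K/K'$, so some such derivation does not kill it. Thus $K'$ is the common kernel of the $D_\tau$. It remains to show that $\ker D_\tau\subset\ker D_{\phi\tau}$, for which we may assume $\phi\tau\ne\tau$.

Put $D=D_\tau$. Then $D^p$ is again a derivation over $K'$, say $D^p=\sum_{\tau'}c_{\tau'}D_{\tau'}$, and $c_{\tau'}\neq0$ if and only if $\kappa(D^p)$ is non-zero on $\omega_{\tau'}$. If $\tau'\ne\tau$, then $\omega_{\tau'}$ is stable under $\nabla_D$, hence under $(\nabla_D)^p$. So by (E), the restriction of $\kappa(D^p)$ to $\omega_{\tau'}$ is, up to sign,
$$\omega_{\tau'}\xrightarrow{\Ver^*}(\omega_{\phi^{-1}\tau'})^{(p)}\xrightarrow{\kappa(D)^{(p)}}((\CH/\omega)_{\phi^{-1}\tau'})^{(p)}\xrightarrow{\Frob^*}(\CH/\omega)_{\tau'}.$$
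The first map is bijective because $A$ is ordinary over $K$. So is the last, since $\im\Frob^*=\ker\Ver^*$ then meets $\omega$ trivially. The middle map is non-zero exactly when $\phi^{-1}\tau'=\tau$. Hence
$$D_\tau^p=c_\tau D_\tau+c_{\phi\tau}D_{\phi\tau}\qquad\text{with }c_{\phi\tau}\neq0,$$
which gives the required inclusion.
\end{proof}

\subsection{Determination of the kernel}

\begin{theorem}\label{thm:sheaf}
For $\theta=(\tau,e)\in\Sigma_\gp$ and $\bk,\bl\in\ZZ^\Sigma$, the sequence
$$0\to\CA_{\bk,\bl}\xrightarrow{V_\gp}\Phi_{\gp,*}\CA_{\bk'',\bl''}\xrightarrow{\Theta_\tau}\Phi_{\gp,*}\CA_{\bk''+\bh_\theta+2\be_\theta,\,\bl''-\be_\theta}$$
of sheaves on $S$ is exact.
\end{theorem}
\begin{proof}
Recall that $\Phi_\gp$ is a homeomorphism; in particular $V_\gp$ is injective. Let $W\subset S$ be a connected open set, small enough that the $\CL_\xi$ and $\CN_\xi$ are trivial on $W$ and that $\CT_\tau$ has a basis $D$ on $\Phi_\gp^{-1}(W)$.

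Let $t$ be a section of $\CL_\xi$ or $\CN_\xi$ on $W$. As $d\Phi_\gp(D)=0$, the section $\Phi_\gp^*t$ of $\CP'_\xi$ or $\wedge^2\CP'_\xi$ is killed by $\nabla_D$. The isomorphisms \eqref{eqn:P} come from isogenies, so they commute with $\nabla_D$. Thus $V_\gp(t)$ is a section of $\CB$ killed by $\nabla_D$, and $\Theta_\tau(V_\gp t)=0$ by \eqref{eqn:B}. Taking a monomial in such sections, we get a basis $s$ of $\CA_{\bk,\bl}$ on $W$ with $\Theta_\tau(V_\gp s)=0$.

Every section of $\CA_{\bk'',\bl''}$ on $\Phi_\gp^{-1}(W)$ has the form $f=aV_\gp(s)$ for a regular function $a$, and
$$\Theta_\tau(f)=\kappa(D)^{-1}H_\theta\,D(a)\,V_\gp(s).$$
By Proposition~\ref{prop:field}, this vanishes if and only if $a=\Phi_\gp^*b$ for a rational function $b$ on $W$. Such a $b$ is regular. Otherwise, $W$ being normal, $1/b$ would be regular and zero at some point $z$ of codimension one. Then $1/a$ would be regular and zero at $\Phi_\gp^{-1}(z)$, contradicting the regularity of $a$. So $\Theta_\tau(f)=0$ if and only if $f=V_\gp(bs)$ for some $b\in\CO_S(W)$.
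\end{proof}

Taking global sections and then $\Gamma$-invariants is left exact, so Theorem~\ref{ithm:ker} follows.

\begin{remark}
The theorem determines the kernel in every weight. Indeed a weight has the form $(\bk'',\bl'')$ exactly when its entries at $(\tau',e)$ are divisible by $p$ for all $\tau'\in\Sigma_{\gp,0}$. Any form can be brought into such a weight on multiplying by powers of the $H_{\tau',e}$ and $G_{\tau',e}$. By Proposition~\ref{prop:unique}, this does not change whether $\Theta_\tau$ kills it. In particular $\ker\Theta_\tau$ depends only on $\gp$.
\end{remark}

\end{document}
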